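\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Pscr}{\mathcal P}
\newcommand{\Dscr}{\mathcal D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
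\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Mutations of NCCRs of del Pezzo cones]{A short proof that NCCRs of del Pezzo cones are connected by mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bousseau and, independently, Nordskova and Van den Bergh proved that any two non-commutative crepant resolutions (NCCRs) of the anticanonical cone over a del Pezzo surface are connected by mutations. Both proofs classify certain polygons up to mutation and then realise a Weyl group by mutations. We give a short proof, uniform in the surface, which needs neither step.

To a geometric helix and an exceptional bundle outside it we attach a lattice polygon, whose area is computed by the Euler form. If no sequence of mutations brought the bundle into the helix, then a polygon with smallest bounding rectangle would have too large an area. The argument also shows that common summands never need to be mutated, and that geometric helices can be connected without tensoring by line bundles.
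\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $R$ be a normal Gorenstein domain and $M\neq 0$ a finitely generated reflexive $R$-module. Following \cite{VdB}, one says that $M$ gives a \emph{non-commutative crepant resolution} (\emph{NCCR}) if $\End_R(M)$ is a Cohen--Macaulay $R$-module and a ring of finite global dimension. When $R$ is complete local we may assume, up to Morita equivalence, that $M$ is \emph{basic}, i.e.\ has no repeated indecomposable summands. A \emph{mutation} \cite{IR,IW} exchanges one of these summands and produces another NCCR.

Now let $X$ be a smooth complex del Pezzo surface, let $R_X=\bigoplus_{k\ge0}\Gamma(X,\omega_X^{-k})$, and let $\widehat{R_X}$ be the completion at the vertex of the cone. Our aim is a simple proof of the main theorem of \cite{NVdB}, which was obtained independently in \cite{Bousseau}. We prove it in a slightly sharper form.

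\begin{theorem}[Theorem \ref{thm:nccr}]\label{intro:nccr}
Let $M$ and $M'$ be basic modules giving NCCRs of $\widehat{R_X}$. Then $M$ can be transformed into $M'$ by finitely many mutations, none of them at a summand of $M'$. The same holds for graded NCCRs of $R_X$, up to shifting the degrees of the summands.
\end{theorem}

The geometric counterparts of these NCCRs are the \emph{geometric helices} of Bridgeland and Stern \cite{BS}. As in \cite{NVdB}, we call the counterpart of a mutation a \emph{quiver mutation}.

\begin{theorem}[Corollary \ref{cor:helices}]\label{intro:helices}
Any two geometric helices on $X$ are connected by quiver mutations, up to a simultaneous shift in the derived category, a translation of the indices and permutations within orthogonal blocks.
\end{theorem}

The corresponding statements in \cite{Bousseau,NVdB} also allow tensoring by line bundles. We deduce both theorems from the following one.

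\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\Sb$ be a set of exceptional bundles on $X$, closed under tensoring by $\omega_X^{\pm1}$, such that $\Ext^1(E,F)=0$ for all $E,F\in\Sb$. Then every geometric helix can be transformed into one containing $\Sb$ by quiver mutations at bundles not in $\Sb$.
\end{theorem}

Theorem \ref{intro:main} also implies that every NCCR of $\widehat{R_X}$ comes from a geometric helix, which is \cite[Theorem 1.1]{NVdB}. So we do not need that result as an input.

\subsection{Method of proof}
We bring the bundles of $\Sb$ into the helix one at a time. Let $G$ be an exceptional bundle outside a geometric helix $\HH$. Let $E_1,\dots,E_n$ be the members of $\HH$ with slope in $[\mu(G),\mu(G)+K_X^2)$ and put $c_j=\dim\Ext^1(E_j,G)$. In \S\ref{sec:bundle} we construct a convex lattice polygon with edges of lattice lengths $1,c_1,\dots,c_n$. The equation $\chi(G,G)=1$ says that its area $\Delta$ satisfies
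\[
2\Delta=c_1^2+\dots+c_n^2-1.
\]
A quiver mutation of $\HH$ changes the polygon by a simple geometric rule, as long as it does not produce $G$.

Suppose that $G$ never appears. Among all the resulting polygons and all bases of the lattice, choose a pair for which the bounding rectangle has the least perimeter. Comparison with polygons at most two mutations away gives a point at lattice distance at least $c_j$ from the $j$th edge, for every $j$ with $c_j>0$. Cutting the polygon into triangles at this point yields $2\Delta\ge c_1^2+\dots+c_n^2$ (Proposition \ref{prop:area}), a contradiction.

Apart from standard facts on exceptional collections and on bundles over elliptic curves, the results we quote are those in Theorems \ref{thm:classical} and \ref{thm:quoted}. None of them concerns connectedness under any kind of mutation.

\subsection{Context for this paper}
The proof of Nordskova and Van den Bergh \cite{NVdB} lists the minimal very strong exceptional collections on each del Pezzo surface. It then connects them, and their Weyl group translates, by explicit mutations. Both steps use a computer. Bousseau's proof \cite{Bousseau} uses the classification of T-polygons \cite{KNP,Lutz}. It realises the Weyl group on a mirror log Calabi--Yau surface, using the factorisation theorem of Blanc and Hacking--Keating \cite{Blanc,HK}. Recently Mizuno \cite{Mizuno} turned Lutz's proof of that theorem (the appendix of \cite{HK}) into a combinatorial Sarkisov algorithm, which realises lattice isometries by mutations without a classification.

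Several of our ingredients come from this earlier work. The content of \S\ref{sec:mutations} is essentially known. The mutation of helices is due to Bridgeland and Stern \cite{BS}, building on work of Herzog. The plane vectors attached to a thread, their cyclic order and their mutation rule appear in \cite{Bousseau,NVdB}, and in another form they go back to Hille and Perling \cite{HP,Perling}. We include direct proofs. The relation between the Euler form and area is in \cite[\S2.3]{Bousseau} for classes of rank and degree zero. The passage from modules to exceptional bundles in \S\ref{sec:nccr} follows \cite{NVdB}.

The mutations in \S\ref{sec:polygons} are a variant of those in \cite{ACGK}. Polygons with subdivided sides, and the quantity $2\Delta-\sum c_j^2$, are familiar from the theory of brane webs \cite{AAB}. Proposition \ref{prop:area} is modelled on Noether's inequality for plane Cremona maps. Related reachability statements on the mirror side are in \cite{CFP,MS}. What we add is the use of a polygon attached to a helix \emph{and a target bundle}, which makes the classification and the Weyl group unnecessary, and the argument with the bounding rectangle, which takes the place of the factorisation theorem.

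\section{Notation and Conventions}
Throughout, $X$ is a smooth del Pezzo surface over $\CC$, $d=K_X^2$, and $n\ge3$ is the rank of $K_0(X)$. Bundles are considered up to isomorphism. The objects $E(k)=E\otimes\omega_X^{-k}$, $k\in\ZZ$, are the \emph{twists} of $E$. We write $r(E)$ for the rank and put
\[
\deg E=-K_X\cdot c_1(E),\qquad v(E)=(r(E),\deg E)\in\ZZ^2.
\]
The \emph{slope} of a bundle is $\mu(E)=\deg E/r(E)$, so that $\mu(E(1))=\mu(E)+d$. Serre duality and the Riemann--Roch formula give
\begin{gather}
\Ext^i(E,F)^*\cong\Ext^{2-i}(F(1),E),\label{eq:serre}\\
\chi(E,F)-\chi(F,E)=\det(v(E),v(F)).\label{eq:rr}
\end{gather}
We put $[t]_+=\max(t,0)$. The area of a polygon $P\subset\RR^2$ is denoted by $\Delta(P)$.

\section{Preliminaries on exceptional collections}
\subsection{Exceptional objects on del Pezzo surfaces}
An object $E\in\Dscr^b(X)$ is \emph{exceptional} if $\RHom(E,E)=\CC$. A sequence $(E_1,\dots,E_m)$ of such objects is an \emph{exceptional collection} if $\RHom(E_i,E_j)=0$ for $i>j$. It is \emph{full} if it generates $\Dscr^b(X)$. The classes $[E_i]$ are linearly independent, so $m\le n$, and for a full collection they form a basis of $K_0(X)$. We refer to \cite{Bondal} for the general theory.

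\begin{theorem}[Gorodentsev {\cite[2.4]{Gorodentsev}}, Kuleshov--Orlov {\cite[Theorem 5.2]{KO}}]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item\label{it:stable} Exceptional bundles on $X$ are $\mu$-stable. In particular, if $E\not\cong F$ are exceptional bundles and $\Hom(E,F)\ne0$, then $\mu(E)<\mu(F)$.
\item\label{it:rigid} A bundle $E$ on $X$ with $\Ext^1(E,E)=0$ is a direct sum of exceptional bundles.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:primitive}
If $F\in\Dscr^b(X)$ is exceptional, then $v(F)$ is a primitive vector.
\end{lemma}
\begin{proof}
Let $Y\subset X$ be a smooth anticanonical curve, which has genus one. By \eqref{eq:serre} we have $\Hom(F,F(-1))=\Ext^1(F,F(-1))=0$. The triangle $F(-1)\to F\to F|_Y$ then gives $\End_Y(F|_Y)=\CC$ for the derived restriction. Thus $F|_Y$ is a shift of a simple sheaf on $Y$, and such a sheaf has coprime rank and degree \cite{Atiyah}.
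\end{proof}

\subsection{Geometric helices}
\begin{definition}[{\cite{BS}}]
A \emph{geometric helix} is a sequence $(E_i)_{i\in\ZZ}$ in $\Dscr^b(X)$ such that $E_{i+n}=E_i(1)$, every \emph{thread} $(E_{i+1},\dots,E_{i+n})$ is a full exceptional collection, and $\Ext^k(E_i,E_j)=0$ for $i<j$ and $k\ne0$.
\end{definition}

\begin{definition}
A set $\Sb$ of exceptional bundles is \emph{compatible} if it is closed under twists and $\Ext^1(E,F)=0$ for all $E,F\in\Sb$.
\end{definition}

\begin{lemma}\label{lem:compatible}
\leavevmode
\begin{enumerate}
\item\label{it:list} A non-empty compatible set has $m\le n$ members up to twist. List it as $(E_i)_{i\in\ZZ}$ with non-decreasing slopes and $E_{i+m}=E_i(1)$. Then
\begin{equation}\label{eq:vanishing}
\Hom(E_i,E_j)=0\ \text{ for } i>j,\qquad \Ext^2(E_i,E_j)=0\ \text{ for } i<j+m.
\end{equation}
If $E_1,\dots,E_m$ generate $\Dscr^b(X)$, then the list is a geometric helix.
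\item Up to a simultaneous shift, every geometric helix is such a list.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take finitely many members with slopes in $[0,d)$ and order them by slope. By Theorem \ref{thm:classical}\eqref{it:stable} and \eqref{eq:serre} they form an exceptional collection. Hence $m\le n$. The same two facts give \eqref{eq:vanishing}. For the last claim recall that if one thread is full, then all are \cite[\S4]{Bondal}.

(2) Let $T$ be the direct sum of a thread. For $k\ge0$ the complex $\RHom(T,T(k))$ is concentrated in degree zero. As $\omega_X^{-1}$ is ample, so is $R\mathcal{H}om(T,T)$. If the minimal free complex representing $T$ at a point has its extreme terms in degrees $s\le t$, then $R\mathcal{H}om(T,T)$ has cohomology in degree $t-s$, by Nakayama's lemma. Hence $s=t$, and since $X$ is connected, $T$ is a shifted bundle.

So assume that the $E_i$ are bundles. Their slopes are non-decreasing by \eqref{eq:rr}, since $\chi(E_i,E_{i+1})\ge0=\chi(E_{i+1},E_i)$. The space $\Ext^1(E_i,E_j)$ vanishes for $i<j+n$ by definition, and for $i\ge j+n$ by \eqref{eq:serre}.
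\end{proof}

Two lists of the same compatible set differ by a translation of the indices and by permutations of members of equal slope. Such members are mutually orthogonal. This justifies the following convention.

\begin{convention}
From now on a geometric helix consists of bundles, and we identify it with its set of members.
\end{convention}

\section{Mutations of geometric helices}\label{sec:mutations}
\subsection{Exchange sequences}
\begin{proposition}\label{prop:exchange}
Let $\HH=(E_j)_{j\in\ZZ}$ be a geometric helix and let $i\in\ZZ$. There are an exceptional bundle $E_i'\notin\HH$ and exact sequences
\begin{equation}\label{eq:exchange}
0\to E_i\to B\to E_i'\to0,\qquad 0\to E_i'\to B'\to E_i(1)\to0,
\end{equation}
where $B$ and $B'$ are direct sums of copies of $E_{i+1},\dots,E_{i+n-1}$, such that:
\begin{enumerate}
\item\label{it:newhelix} replacing the twists of $E_i$ in $\HH$ by those of $E_i'$ gives a geometric helix;
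\item\label{it:slopes} $\mu(E_i)<\mu(E_i')<\mu(E_i)+d$;
\item\label{it:summands} the indecomposable summands of $B$ have slope less than $\mu(E_i')$, and those of $B'$ have slope greater than $\mu(E_i')$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $i=1$. Put $E=E_1$ and $T=E_2\oplus\dots\oplus E_n$. By \eqref{eq:serre} we have $\RHom(E(1),E)=\CC[-2]$. Complete a non-zero map $E(1)\to E[2]$ to a triangle
\[
E[1]\to Z\to E(1)\to E[2].
\]
Then $\RHom(Z,E)=0$, so $Z$ lies in the subcategory generated by $T$. The functor $\RHom(T,-)$ identifies this subcategory with the bounded derived category of $\End(T)$, an algebra of finite global dimension. Since $\RHom(T,E)=0=\RHom(E(1),T)$, we have
\[
\RHom(T,Z)=\Hom(T,E(1)),\qquad \RHom(Z,T)=\Hom(E,T)[-1].
\]
Thus $Z$ corresponds to a module of projective dimension at most one. Its minimal resolution represents $Z$ by a complex $B\to B'$ in degrees $-1,0$, with terms in $\add T$. Taking cohomology sheaves gives an exact sequence
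\[
0\to E\to B\to B'\to E(1)\to0.
\]
Let $E'$ be the kernel of $B'\to E(1)$. It is a bundle fitting into \eqref{eq:exchange}, and $\chi(E',E)=-1$.

Let $j\not\equiv1\pmod n$. By \eqref{eq:exchange}, the space $\Ext^1(E_j,E')$ is a quotient of $\Hom(E_j,E_{n+1})$ and a subspace of $\Ext^2(E_j,E_1)$. One of these vanishes by \eqref{eq:vanishing}. Hence $\Ext^1(E_j,E')=0$ for all such $j$, and by \eqref{eq:serre} also $\Ext^1(E',E_j)=0$. For $k\ge0$ it follows that $\Ext^1(E',E'(k))$ embeds in $\Ext^2(E',E(k))$, which is a quotient of $\Ext^2(B',E(k))=0$. By \eqref{eq:serre} we get $\Ext^1(E',E'(k))=0$ for all $k$. By Theorem \ref{thm:classical}\eqref{it:rigid}, the twists of $E_2,\dots,E_n$ and of the indecomposable summands of $E'$ therefore form a compatible set.

Let $F$ be an indecomposable summand of $E'$. If $F\in\HH$, then $\Ext^1(F,E)=\Ext^1(E(1),F)=0$. So the inclusion $F\to E'$ lifts to $B$ and the projection $E'\to F$ extends to $B'$. The identity of $F$ then factors through $B\to B'$, contradicting minimality. Hence $F\notin\HH$, and by Lemma \ref{lem:compatible}\eqref{it:list} all such $F$ are twists of each other. As $F$ is a quotient of $B$ and a subsheaf of $B'$, stability gives
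\[
\mu(E)\le\mu(E_2)<\mu(F)<\mu(E_n)\le\mu(E)+d.
\]
So $E'$ is a sum of copies of a single $F$, and $\chi(E',E)=-1$ forces $E'=F$. This proves that $E'$ is exceptional, that $E'\notin\HH$, and \eqref{it:slopes}.

Insert $E'$ into $(E_2,\dots,E_n)$ according to its slope. The resulting collection generates $E$ and hence $\Dscr^b(X)$, so \eqref{it:newhelix} follows from Lemma \ref{lem:compatible}\eqref{it:list}. Finally, $\Hom(T,E)=\Hom(E(1),T)=0$. So each indecomposable summand of $B$ has a non-zero map to $E'$, and each indecomposable summand of $B'$ receives one from $E'$. Stability gives \eqref{it:summands}.
\end{proof}

\begin{definition}
The helix in Proposition \ref{prop:exchange}\eqref{it:newhelix} is the \emph{quiver mutation} of $\HH$ at $E_i$.
\end{definition}

\begin{remark}
By \eqref{it:newhelix}, the map $B'\to E_i(1)$ is the minimal right approximation of $E_i(1)$ by sums of members of $\HH$ which are not twists of $E_i$. So $E_i'$ does not depend on how $\HH$ is listed. If $E_j$ is the last member of slope less than $\mu(E_i')$, then the first sequence in \eqref{eq:exchange} identifies $E_i'$, up to shift, with the right braid mutation of $E_i$ through $E_{i+1},\dots,E_j$. Thus this is the operation used in \cite{BS,Bousseau,NVdB}. We check in \S\ref{sec:nccr} that it induces the mutation of NCCRs.
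\end{remark}

\subsection{Dual collections}\label{sec:dual}
Fix a thread $(E_1,\dots,E_n)$ of a geometric helix. Let $f_1,\dots,f_n$ be the basis of $K_0(X)$ with $\chi(E_i,f_j)=\delta_{ij}$, and put $v_j=v(f_j)$. For $j\ge1$ we set $v_{j+n}=v_j$.

The classes $f_n,\dots,f_1$ are those of an exceptional collection, the left dual of the thread \cite[Lemma 5.6]{Bondal}. So the $v_j$ are primitive by Lemma \ref{lem:primitive}, and \eqref{eq:rr} gives
\begin{equation}\label{eq:gram}
\chi(f_j,f_j)=1,\qquad \chi(f_i,f_j)=0\ \text{ and }\ \chi(f_j,f_i)=-\det(v_i,v_j)\ \text{ for } i<j.
\end{equation}
From the definition of the $f_j$ and \eqref{eq:serre} we also obtain
\begin{equation}\label{eq:ends}
f_1=[E_1],\qquad f_n=[E_n(-1)].
\end{equation}

\begin{lemma}\label{lem:multiplicities}
Let $1\le i\le n$ and $i\le j\le i+n$. In \eqref{eq:exchange}, the multiplicity of $E_j$ in $B$ is $[\det(v_i,v_j)]_+$ and its multiplicity in $B'$ is $[-\det(v_i,v_j)]_+$. In particular
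\begin{equation}\label{eq:signs}
\begin{aligned}
\det(v_i,v_j)&\ge0&&\text{if }\mu(E_j)\le\mu(E_i'),\\
\det(v_i,v_j)&\le0&&\text{if }\mu(E_j)\ge\mu(E_i').
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:serre} and \eqref{eq:ends} we have $\chi(E_{n+1},-)=\chi(-,f_1)$. So by \eqref{eq:gram} the dual basis of the next thread $(E_2,\dots,E_{n+1})$ consists of the classes $f_j+\det(v_1,v_j)f_1$ for $2\le j\le n$, followed by $f_1$. Passing to this thread therefore applies one element of $\SL_2(\ZZ)$ to all the $v_j$. Hence we may assume $i=1$.

For $j=1$ and $j=n+1$ the multiplicities and the determinant are zero. For $2\le j\le n$ the coefficient of $[E_j]$ in $[B]-[B']=[E_1]-[E_{n+1}]$ is
\[
\chi(E_1,f_j)-\chi(E_{n+1},f_j)=-\chi(f_j,f_1)=\det(v_1,v_j).
\]
Both claims now follow from Proposition \ref{prop:exchange}\eqref{it:summands}, which shows in particular that $B$ and $B'$ have no common summand.
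\end{proof}

\begin{lemma}\label{lem:cyclic}
The vectors $v_1,\dots,v_n,v_1$ turn counterclockwise exactly once around the origin (consecutive vectors may coincide).
\end{lemma}
\begin{proof}
The class of a point equals $\sum_j r(E_j)f_j$, so $\sum_j r(E_j)v_j=0$. Consider the closed path with steps $r(E_j)v_j$. It does not lie in a line, since the $f_j$ span $K_0(X)$. Traverse it starting with the $i$th step. By \eqref{eq:signs}, the linear function $\det(v_i,-)$ first weakly increases and then weakly decreases to its initial value. So the path lies weakly to the left of each of its steps. It therefore runs counterclockwise along the boundary of its convex hull. It does so only once, because $\det(v_i,-)$ rises and falls only once.
\end{proof}

\section{Marked polygons}\label{sec:polygons}
This section uses only plane geometry.

\subsection{Description of mutations}
\begin{definition}
A \emph{marked polygon} is a family $(v_j,c_j)_{j=0}^n$ of primitive vectors $v_j\in\ZZ^2$ and integers $c_j\ge0$ with $c_0=1$ and $\sum_j c_jv_j=0$. We consider it up to permutations of the indices $1,\dots,n$.
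\end{definition}

Placed end to end in counterclockwise order, the non-zero vectors $c_jv_j$ bound a convex lattice polygon $P$, possibly a segment, which is unique up to translation. We use the letter $P$ also for the family. We call these vectors the \emph{edges} of $P$, so several edges may be collinear. The \emph{length} of the edge $c_jv_j$ is $c_j$. The edges with $j\ge1$ are \emph{marked}. For $p\in\RR^2$ put
\[
h_j(p)=\det(v_j,p)-\min_{q\in P}\det(v_j,q).
\]
Adding the signed areas of the triangles spanned by $p$ and the edges gives
\begin{equation}\label{eq:triangles}
2\Delta(P)=\sum_{j=0}^n c_jh_j(p).
\end{equation}

\begin{definition}\label{def:mutation}
Let $c_iv_i$ be a marked edge and let $\epsilon=\pm1$. Put
\[
w=\max_P h_i=\sum_{j=0}^n c_j[\epsilon\det(v_i,v_j)]_+.
\]
If $w\ge c_i$, then the edge is \emph{mutable}, and the \emph{mutation} of $P$ at it with sign $\epsilon$ is the marked polygon given by
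\[
(v_i',c_i')=(-v_i,\ w-c_i),\qquad (v_j',c_j')=(v_j+[\epsilon\det(v_i,v_j)]_+v_i,\ c_j)\quad(j\ne i).
\]
\end{definition}

The value of $c_i'$ is the only one for which $\sum_j c_j'v_j'=0$. The two signs give results which differ by the element $u\mapsto u+\det(v_i,u)v_i$ of $\SL_2(\ZZ)$.

We will only need to picture mutations at vertical and horizontal edges. Write
\[
P=\{(x,y)\mid 0\le x\le a,\ \varphi(x)\le y\le\psi(x)\}
\]
and consider a mutable edge of length $c$ on the line $x=0$, so that $v_i=(0,-1)$ and $w=a$. A mutation removes this edge, shears the upper or the lower boundary, and inserts an edge of length $a-c$ on the line $x=a$. Thus the two mutations are
\begin{equation}\label{eq:picture}
(\varphi,\psi)\mapsto(\varphi,\ \psi+(x-c))\qquad\text{and}\qquad(\varphi,\psi)\mapsto(\varphi-(x-c),\ \psi).
\end{equation}
For an edge on the line $x=a$, the term $x-c$ becomes $a-x-c$. For horizontal edges the coordinates exchange roles. Note that these rules are symmetric under reflections in the coordinate axes and in the diagonal.

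\subsection{An area inequality}
\begin{proposition}\label{prop:area}
Let $\Pscr$ be a non-empty set of marked polygons, all of whose marked edges are mutable. Assume that $\Pscr$ is closed under mutations and under $\SL_2(\ZZ)$. Then some $P\in\Pscr$ satisfies
\[
2\Delta(P)\ge\sum_{j=1}^n c_j^2.
\]
\end{proposition}
\begin{proof}
Choose $P\in\Pscr$ whose bounding rectangle $[0,a]\times[0,b]$ has $a+b$ minimal. There is a marked edge, since $c_0v_0\ne0$. As it is mutable, $P$ is not a segment.

Define the \emph{depth} of a corner of the rectangle as its $\ell^1$-distance to $P$. For instance the depth of $(0,0)$ is $\min_P(x+y)$; see Figure \ref{fig:box}. The \emph{weights} of a side of the rectangle are the depths of its two corners and the lengths of the marked edges lying on it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray] (0,0) rectangle (6,4);
\draw[very thick,fill=blue!7] (0,3)--(1,1)--(3,0)--(5,0)--(6,1)--(6,3)--(4,4)--(0,4)--cycle;
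\foreach \x/\y in {0/3,1/1,3/0,5/0,6/1,6/3,4/4,2/4,0/4} \fill (\x,\y) circle (2.2pt);
\draw[dashed] (0,2)--(2,0);
\node[left] at (0,2) {$(0,e)$};
\node[below] at (2,0) {$(e,0)$};
\node[below left] at (0,0) {$(0,0)$};
\node[above right] at (6,4) {$(a,b)$};
\fill (3,2) circle (2.2pt);
\node[right] at (3,2) {$p$};
\end{tikzpicture}
\caption{A polygon in its bounding rectangle. The corner $(0,0)$ has depth $e$.}\label{fig:box}
\end{figure}

We claim that a weight $m$ of the left side and a weight $m'$ of the right side always satisfy
\begin{equation}\label{eq:weights}
m+m'\le a.
\end{equation}
Up to reflections there are four possibilities.
\begin{enumerate}
\item Both weights are lengths of marked edges. Mutate at one and then at the other, keeping $\varphi$ fixed. By \eqref{eq:picture} this adds $(x-m)+(a-x-m')=a-m-m'$ to $\psi$.
\item The weight $m$ is the length of a marked edge and $m'$ is the depth of $(a,b)$. Then $\psi(x)+x\le a+b-m'$. Mutate at the edge, replacing $\psi$ by $\psi+x-m$.
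\item The weights are the depths of $(0,0)$ and $(a,b)$. Then $m\le x+y\le a+b-m'$ on $P$. Apply the shear $(x,y)\mapsto(x,x+y)$.
\item The weights are the depths of $(0,0)$ and $(a,0)$. The polygon contains a point $(x,0)$, and then $m\le x$ and $m'\le a-x$.
\end{enumerate}
In the last case \eqref{eq:weights} is immediate. In the first three we obtain a member of $\Pscr$ of width $a$ and height at most $b+a-m-m'$, so \eqref{eq:weights} follows from minimality.

In the same way, a weight of the bottom side and a weight of the top side have sum at most $b$. Hence the rectangle contains a point $p$ whose distance to each side is at least every weight of that side. By \eqref{eq:triangles} it suffices to show that $h_0(p)\ge0$ and that $h_j(p)\ge c_j$ for every marked edge.

If an edge $c_jv_j$ is horizontal or vertical, then it lies on a side of the rectangle. As $v_j$ is primitive, $h_j(p)$ is the distance from $p$ to that side, and the required inequality holds by the choice of $p$.

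For any other edge we may assume, by symmetry, that $h_j=\alpha x+\beta y-\nu$ with integers $\alpha\ge\beta\ge1$. Let $e$ be the depth of $(0,0)$. Then
\[
\nu=\min_P(\alpha x+\beta y)\le\alpha\min_P(x+y)=\alpha e.
\]
The edge is a translate of $\pm c_j(\beta,-\alpha)$ lying in the first quadrant, so one of its endpoints has $x\ge c_j$. Since $h_j$ vanishes there, $\nu\ge\alpha c_j$, and so $e\ge c_j$. Both coordinates of $p$ are at least $e$. Therefore
\[
h_j(p)\ge(\alpha+\beta)e-\alpha e\ge e\ge c_j.\qedhere
\]
\end{proof}

\section{The polygon of an exceptional bundle}\label{sec:bundle}
\subsection{Construction and area}
Let $\HH$ be a geometric helix and let $G\notin\HH$ be an exceptional bundle. Let $(E_1,\dots,E_n)$ be the thread formed by the members of $\HH$ with slope in
\[
I=[\mu(G),\ \mu(G)+d),
\]
and let $f_j$ and $v_j$ be as in \S\ref{sec:dual}. By Theorem \ref{thm:classical}\eqref{it:stable} and \eqref{eq:serre} we have $\Hom(E_j,G)=\Ext^2(E_j,G)=0$. Hence
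\[
c_j:=-\chi(E_j,G)=\dim\Ext^1(E_j,G)\ge0\qquad(1\le j\le n).
\]
Put $v_0=v(G)$ and $c_0=1$. From $[G]=-\sum_{j=1}^n c_jf_j$ we get $\sum_{j=0}^n c_jv_j=0$. By Lemma \ref{lem:primitive} the family $(v_j,c_j)_{j=0}^n$ is a marked polygon. We denote it by $P(\HH,G)$.

We will use the following observation. If $F$ and $F'$ are bundles with slopes in $I$, then $\mu(F'(-1))<\mu(G)\le\mu(F)$, and so
\begin{equation}\label{eq:cone}
v_0\in\RR_{\ge0}\,v(F'(-1))+\RR_{\ge0}\,v(F).
\end{equation}

\begin{lemma}\label{lem:area}
We have $2\Delta(P(\HH,G))=\sum_{j=1}^n c_j^2-1$.
\end{lemma}
\begin{proof}
By \eqref{eq:ends} we have $\det(v_n,v_1)>0$, and by \eqref{eq:cone} the vector $v_0$ lies in the cone spanned by $v_n$ and $v_1$. So by Lemma \ref{lem:cyclic} the vectors $v_1,\dots,v_n,v_0$ are already in counterclockwise order. Consequently
\[
2\Delta(P(\HH,G))=\sum_{1\le i<j\le n}c_ic_j\det(v_i,v_j).
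\]
On the other hand \eqref{eq:gram} gives
\[
1=\chi(G,G)=\sum_{j=1}^n c_j^2-\sum_{1\le i<j\le n}c_ic_j\det(v_i,v_j).\qedhere
\]
\end{proof}

\subsection{The effect of a quiver mutation}
\begin{lemma}\label{lem:mutation}
Let $1\le i\le n$ with $c_i>0$, and let $\HH'$ be the quiver mutation of $\HH$ at $E_i$. If $G\notin\HH'$, then the edge $c_iv_i$ of $P(\HH,G)$ is mutable and $P(\HH',G)$ is one of the two mutations at this edge.
\end{lemma}
\begin{proof}
If $\mu(E_i')<\mu(G)+d$, put $\epsilon=1$ and $E^*=E_i'$. Otherwise put $\epsilon=-1$ and $E^*=E_i'(-1)$. By Proposition \ref{prop:exchange}\eqref{it:slopes} we have $\mu(E^*)\in I$. So the thread of $\HH'$ defining $P(\HH',G)$ is obtained by replacing $E_i$ with $E^*$ and reordering.

By Proposition \ref{prop:exchange}\eqref{it:summands}, the summands of $B$ (if $\epsilon=1$) or of $B'(-1)$ (if $\epsilon=-1$) have slopes in $I$. Hence Lemma \ref{lem:multiplicities} gives
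\[
[E^*]=-[E_i]+\sum_{j=1}^n[\epsilon\det(v_i,v_j)]_+[E_j].
\]
The new dual basis therefore consists of $-f_i$, which is dual to $E^*$, and the classes $f_j+[\epsilon\det(v_i,v_j)]_+f_i$ for $j\ne i$. Thus $v_1,\dots,v_n$ change as in Definition \ref{def:mutation}. The vector $v_0$ and the numbers $c_j$ with $j\ne i$ do not change. It remains to prove that
\begin{equation}\label{eq:frozen}
\epsilon\det(v_i,v_0)\le0.
\end{equation}
Indeed, $v_0$ then also obeys the rule of Definition \ref{def:mutation}, and the relation $\sum_j c_j'v_j'=0$ for $P(\HH',G)$ forces $w-c_i=\dim\Ext^1(E^*,G)\ge0$.

Suppose $\epsilon=1$. As $\mu(E_{n+1})>\mu(E_i')$, we have $\det(v_i,v_1)\le0$ by \eqref{eq:signs}. If $\mu(E_n)\ge\mu(E_i')$, then also $\det(v_i,v_n)\le0$, and \eqref{eq:frozen} follows because $v_0$ lies in the cone spanned by $v_n$ and $v_1$. Otherwise $E^*$ is the last term of the new thread, so $v(E^*(-1))=-v_i$ by \eqref{eq:ends}. By \eqref{eq:cone}, $v_0$ then lies in the cone spanned by $-v_i$ and $v_1$, and \eqref{eq:frozen} follows again.

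Suppose $\epsilon=-1$. As $\mu(E_n)<\mu(E_i')$, we have $\det(v_i,v_n)\ge0$. If $\mu(E_{n+1})\le\mu(E_i')$, then also $\det(v_i,v_1)\ge0$. Otherwise $E^*$ is the first term of the new thread, so $v(E^*)=-v_i$ and $v_0$ lies in the cone spanned by $v_n$ and $-v_i$. In both cases \eqref{eq:frozen} holds.
\end{proof}

\begin{example}
Let $X=\PP^2$ with hyperplane class $H$, let $\HH$ be the helix of line bundles, and let $G$ be the exceptional bundle of rank $5$ with first Chern class $2H$. The thread is $(\Oscr(H),\Oscr(2H),\Oscr(3H))$ and $(c_1,c_2,c_3)=(1,3,0)$. The polygon is a triangle with edges $(5,6)$, $(1,3)$ and $3\cdot(-2,-3)$, and $2\Delta=9=1^2+3^2-1$. Mutation at $\Oscr(2H)$ collapses it to a segment. The remaining marked edge is not mutable, and mutation at $\Oscr(H)$ now brings $G$ into the helix.
\end{example}

\section{All NCCRs are related by mutations}
\subsection{Geometric helices}
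\begin{theorem}\label{thm:main}
Let $\HH$ be a geometric helix and $\Sb$ a compatible set. There is a finite sequence of quiver mutations, none at a member of $\Sb$, which transforms $\HH$ into a geometric helix containing $\Sb$.
\end{theorem}
\begin{proof}
Call a helix \emph{reachable} if it is obtained from $\HH$ by quiver mutations at bundles not in $\Sb$. Every reachable helix contains $\HH\cap\Sb$, and $\Sb$ is finite up to twist. By induction it therefore suffices to show that a given $G\in\Sb$ lies in some reachable helix.

Assume that it does not. Let $\Pscr$ be the union of the $\SL_2(\ZZ)$-orbits of the marked polygons $P(\HH',G)$ with $\HH'$ reachable. A marked edge of $P(\HH',G)$ corresponds to a bundle $E\in\HH'$ with $\Ext^1(E,G)\ne0$. Then $E\notin\Sb$, so the quiver mutation of $\HH'$ at $E$ is reachable and does not contain $G$. By Lemma \ref{lem:mutation}, the set $\Pscr$ satisfies the hypotheses of Proposition \ref{prop:area}. The conclusion of that proposition contradicts Lemma \ref{lem:area}.
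\end{proof}

\begin{corollary}\label{cor:helices}
Any geometric helix $\HH$ can be transformed into any other geometric helix $\HH'$ by quiver mutations at bundles not in $\HH'$.
\end{corollary}
\begin{proof}
Take $\Sb=\HH'$. A geometric helix containing $\HH'$ equals $\HH'$, as both have $n$ members up to twist.
\end{proof}

Together with Lemma \ref{lem:compatible} and the comments following it, this proves Theorem \ref{intro:helices}.

\subsection{From helices to NCCRs}\label{sec:nccr}
Write $R=R_X$. The rings $R$ and $\widehat R$ are three-dimensional normal Gorenstein domains with an isolated singularity. All modules below are finitely generated.

We first recall the definition of mutation \cite{IW}. Let $M=N\oplus L$ be a basic reflexive $\widehat R$-module with $L$ indecomposable. A \emph{right $\add N$-approximation} of $L$ is a map $g\colon N'\to L$ with $N'\in\add N$ such that $\Hom(N,g)$ is surjective. The (right) \emph{mutation} of $M$ at $L$ is $N\oplus\ker g$, where $g$ is chosen minimal, i.e.\ so that $\ker g$ contains no non-zero summand of $N'$. For graded $R$-modules the definition is the same, with homogeneous maps and with indecomposable summands considered up to degree shift.

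The complement of the vertex in $\Spec R$ is the $\mathbb G_m$-torsor over $X$ attached to $\omega_X$, and reflexive sheaves on $X$ are locally free. Hence $\Gamma_*(E)=\bigoplus_{k\in\ZZ}\Gamma(X,E(k))$ defines an equivalence from bundles on $X$ to graded reflexive $R$-modules, with
\[
\Hom_R(\Gamma_*E,\Gamma_*F)=\bigoplus_k\Hom(E,F(k)).
\]
This module is reflexive, and its second local cohomology at the vertex is $\bigoplus_k\Ext^1(E,F(k))$. So
\begin{equation}\label{eq:CM}
\End_R(\Gamma_*E)\text{ is Cohen--Macaulay}\iff\Ext^1(E,E(k))=0\text{ for all }k.
\end{equation}

For a geometric helix $\HH$ with thread $(E_1,\dots,E_n)$ put $M_\HH=\bigoplus_{j=1}^n\Gamma_*E_j$. A different thread only shifts the degrees of the summands. By \eqref{eq:vanishing}, the algebra $\End_R(M_\HH)$ is non-negatively graded, and its degree zero part is triangular with diagonal $\CC^n$. Therefore the completions of $\Gamma_*E_1,\dots,\Gamma_*E_n$ are indecomposable and pairwise non-isomorphic.

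\begin{theorem}\label{thm:quoted}
Let $M$ and $N$ be reflexive $\widehat R$-modules.
\begin{enumerate}
\item\label{it:exists} \textup{(Van den Bergh \cite[\S7]{VdB})} There is a geometric helix on $X$. For every geometric helix $\HH$, the module $M_\HH$ gives an NCCR of $R$.
\item\label{it:IR} \textup{(Iyama--Reiten \cite[Theorem 8.15]{IR})} If $\End(M)$ is Cohen--Macaulay, then $\Ext^1(M,M)=0$.
\item\label{it:KMV} \textup{(Keller--Murfet--Van den Bergh \cite[Proposition 6.1]{KMV})} If $\Ext^1(M,M)=0$, then $M$ is the completion of a graded $R$-module.
\item\label{it:IW} \textup{(Iyama--Wemyss \cite[Proposition 4.5]{IW})} If $M$ gives an NCCR and $\End(M\oplus N)$ is Cohen--Macaulay, then $N\in\add M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nccr}
The basic modules giving NCCRs of $\widehat R$ are the completions $\widehat{M_\HH}$, where $\HH$ is a geometric helix. If $M$ and $M'$ are two of them, then $M$ can be transformed into $M'$ by finitely many mutations, none at a summand of $M'$. The same holds for graded NCCRs of $R$ and the modules $M_\HH$, up to shifting the degrees of the summands.
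\end{theorem}
\begin{proof}
The completion of a graded NCCR is an NCCR, so each $\widehat{M_\HH}$ gives one by Theorem \ref{thm:quoted}\eqref{it:exists}. Conversely, let $M$ be basic and give an NCCR of $\widehat R$. By Theorem \ref{thm:quoted}\eqref{it:IR} and \eqref{it:KMV}, $M$ is the completion of a graded module. For graded modules, reflexivity and the Cohen--Macaulay property can be tested after completion. So this module is $\Gamma_*E$ for a bundle $E$ satisfying the conditions in \eqref{eq:CM}.

By Theorem \ref{thm:classical}\eqref{it:rigid}, the twists of the indecomposable summands of $E$ form a compatible set $\Sb$. Since a geometric helix exists, Theorem \ref{thm:main} provides a geometric helix $\HH\supset\Sb$. Then $M\in\add\widehat{M_\HH}$, so $\End(M\oplus\widehat{M_\HH})$ is Cohen--Macaulay. Theorem \ref{thm:quoted}\eqref{it:IW} gives $\widehat{M_\HH}\in\add M$. Thus $\Sb=\HH$ and $M\cong\widehat{M_\HH}$. If we start from a basic graded module $\Gamma_*E$ giving an NCCR of $R$, the same argument applied to its completion gives $\Sb=\HH$. So this module is $M_\HH$ up to degree shifts of the summands.

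Now let $\HH'$ be the quiver mutation of $\HH$ at $E_i$, and write $M_\HH=N\oplus\Gamma_*E_i$. The second sequence in \eqref{eq:exchange} gives an exact sequence
\[
0\to\Gamma_*E_i'\to\Gamma_*B'\xrightarrow{\ g\ }\Gamma_*(E_i(1)).
\]
We have $\Ext^1(E_j,E_i'(k))=0$ for all $k$ and all $j\not\equiv i\pmod n$, so $g$ is a right $\add N$-approximation. It is minimal, because its kernel is indecomposable and not in $\add N$. Both properties persist after completion. Hence $M_{\HH'}$ is the mutation of $M_\HH$ at $\Gamma_*E_i$, up to degree shifts, and likewise for the completions. The theorem now follows from Corollary \ref{cor:helices}.
\end{proof}

\end{document}
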